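\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sm}{sum}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\pa}{par}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\newtheorem{problem}{Problem}

\begin{document}

\title{HI extensions beyond the standard HI spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pe\l czy\'nski asked whether every hereditarily indecomposable (HI) Banach space $X$ has infinite codimension in another HI space. We prove that it does, whether or not $X$ is separable, except possibly when $X$ is an Asplund space and the spreading models of its normalized weakly null sequences are uniformly equivalent to the basis of $\ell_1$. No description of the norm of $X$ is needed. We also prove that $\ell_1$ has no singular extension, which answers a question of W. B. Johnson in the negative.
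\end{abstract}

\maketitle

\section{Introduction}

An \emph{HI extension} of an HI space $X$ is an HI space $Y\supset X$ with $Y/X$ infinite dimensional. Pe\l czy\'nski asked whether every HI space has one (see \cite[Problem 1]{AMM}). The question is a special case of one about arbitrary Banach spaces. A superspace $Y$ of $X$ is a \emph{singular extension} of $X$ if $Y/X$ is infinite dimensional and the quotient map is strictly singular. When $X$ is HI the two kinds of extension coincide \cite[Lemma 7.1]{CFG}.

Castillo, Ferenczi and Gonz\'alez \cite{CFG} obtained an HI extension of Ferenczi's uniformly convex space \cite{F} from the interpolation scheme that defines it. The closest earlier work is that of Argyros, Manoussakis and Motakis \cite{AMM}. By enlarging the norming set, they extended a variant $X_{hi}$ of the Gowers--Maurey space \cite{GM}, and also the standard asymptotic $\ell_p$ HI spaces of \cite{AD,DM}. Both methods start from the way the space was built. Our aim is to replace this information by isomorphic invariants.

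Recall that $X$ is \emph{Asplund} if all its separable subspaces have separable duals. Put
\[
\ell(X)=\inf\ \lim_n\frac{\|e_1+\dots+e_n\|}{n},
\]
where the infimum is over the spreading models $(e_n)$ of the normalized weakly null sequences of $X$. Thus $\ell(X)>0$ exactly when all these spreading models are equivalent to the basis of $\ell_1$ with one common constant.

\begin{theorem}\label{A}
Let $X$ be a Banach space, not necessarily separable, which contains neither $c_0$ nor $\ell_1$. Assume that $X$ is not Asplund, or that $\ell(X)=0$. Then $X$ is contained isometrically in a singular extension $Y$ with $Y/X$ separable.

In particular, every HI space which is not Asplund, and every HI space with $\ell(X)=0$, has an HI extension.
\end{theorem}

The usual estimates on averages of rapidly increasing sequences give $\ell(X)=0$ for $X_{hi}$, for the Gowers--Maurey space, and for the Argyros--Haydon space \cite{AH}, whose extension was left open in \cite{AMM}. We also have $\ell(X)=0$ for every HI space of nontrivial type and every asymptotic $\ell_p$ HI space with $p>1$. Examples of HI spaces which are not Asplund are in \cite{AT}. Both hypotheses pass to superspaces, so the theorem applies to every HI space containing one of these spaces, and it can be iterated.

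Theorem~\ref{A} does not settle Pe\l czy\'nski's problem. It says nothing about Asplund spaces with $\ell(X)>0$, such as the Argyros--Deliyanni space treated in \cite{AMM}. Our second result shows that $\ell_1$ structure can be a true obstruction to singular extensions. Johnson asked whether every separable infinite dimensional space not isomorphic to $c_0$ has one \cite[Problem 3]{AMM}.

\begin{theorem}\label{B}
The space $\ell_1$ has no singular extension.
\end{theorem}

We now describe the proof of Theorem~\ref{A}. From $X$ we extract only a sequence of trees of vectors, which we call tracking trees. Their terminal vectors are large, and the values of any functional on them can be followed by a function which charges at most one successor of each node. We then build a space $Z$ in which every subspace contains a bounded vector associated with a branch of such a tree, and we pair this vector with the large terminal vector. This gives almost linear maps from $Z$ to $X$ which are far from linear on every subspace. A uniform boundedness principle turns them into one singular extension.

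The idea of pairing comes from \cite{AMM}, and the coding goes back to Maurey and Rosenthal \cite{MR}. Trees were used by Kalton \cite{K2} as obstructions to extending operators into $C(K)$. The norm of $Z$ uses saturation under constraints, introduced by Odell and Schlumprecht \cite{OS} and developed by Argyros and Motakis \cite{AM}.

Sections~\ref{sfam} and~\ref{scrit} contain the combinatorial tools and the uniform boundedness principle. Tracking trees are defined in Section~\ref{strees}, and Sections~\ref{sZ}--\ref{sext} derive a singular extension from them. In Sections~\ref{sasp} and~\ref{sspr} we find tracking trees under each hypothesis of Theorem~\ref{A}. Section~\ref{sl1} proves Theorem~\ref{B}. All spaces are real.

\section{Regular families}\label{sfam}

A family of finite subsets of a countable set is \emph{small} if there is no infinite set each of whose finite subsets is contained in a member of the family. Equivalently, every pointwise limit of a sequence of members is finite. A \emph{spread} of $\{a_1<\dots<a_n\}\subset\N$ is a set $\{b_1<\dots<b_n\}$ with $b_i\ge a_i$. A family of finite subsets of $\N$ is \emph{regular} if it is small and closed under subsets and spreads.

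\begin{lemma}\label{small}
Let $\mc F$ and $\mc F_n$, $n\in\N$, be small families on $\N$.
\begin{enumerate}
\item $\mc F$ is contained in a regular family.
\item For each $K$, the unions of $K$ members of $\mc F$ form a small family.
\item The sets $\bigcup_{n\in A}B_n$, where $A\in\mc F$, $B_n\in\mc F_n$ and $B_n\subset[n,\infty)$, form a small family.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take all spreads of subsets of members of $\mc F$. If every initial segment of an infinite set were of this form, K\"onig's lemma would contradict the smallness of $\mc F$. For (2) and (3), given a convergent sequence of unions, pass to a subsequence along which all the constituent sets converge. Their limits are finite. In (3) an integer $l$ can lie in $B_n$ only for $n\le l$, so the limit is a finite union of these finite sets.
\end{proof}

The next lemma is a form of the repeated averages of \cite{AMT}. Its point is that each coefficient is fixed before its position is known.

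\begin{lemma}\label{causal}
Let $\mc F$ be regular and $\eta>0$. There is a function $a$ from the finite subsets of $\N$ to $[0,1]$ with the following property. For all $l_1<l_2<\cdots$, the numbers $a_k=a(\{l_1,\dots,l_{k-1}\})$ are positive up to some index $K$ and zero afterwards, and
\[
\sum_k a_k=1,\qquad \sum_{l_k\in A}a_k\le\eta\quad(A\in\mc F).
\]
\end{lemma}

\begin{proof}
We use induction on the rank of the well-founded tree of increasing enumerations of members of $\mc F$. If $\mc F$ has no nonempty member, let $a_1=1$. Otherwise the inductive hypothesis applies to each family $\mc F^n=\{A\subset(n,\infty):\{n\}\cup A\in\mc F\}$.

Fix $N\ge2/\eta$ and define the coefficients in $N$ rounds, each of mass $1/N$. The first round has one step. In a later round, let $n$ be the last integer used so far, follow the rule for $\mc F^n$ and $\eta/2$, and divide by $N$. If $A\in\mc F$, the first round that meets $A$ contributes at most $1/N$. The part of $A$ in a later round belongs to the corresponding $\mc F^n$, so these rounds contribute at most $\eta/2$ in total.
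\end{proof}

The sets $\{l_1,\dots,l_K\}$ arising here form a small family, since along an infinite limit of them the coefficients would never vanish. We obtain a uniform version of Pt\'ak's lemma.

\begin{corollary}\label{ptak}
For regular $\mc F$ and $\eta>0$ there is a regular $\mc F'\supset\mc F$ such that every infinite subset of $\N$ carries a probability $c$ with $\supp c\in\mc F'$ and $c(A)\le\eta$ for all $A\in\mc F$.
\end{corollary}

\begin{lemma}\label{c0}
Let $\rho_j$, $j\in\N$, be seminorms on $c_{00}$ such that, for each $k$, $\rho_j(e_k)=0$ for all large $j$. Suppose that each $\rho_j$ is equivalent to $a\mapsto\sup_{\lambda\in\Lambda_j}|\lambda(a)|$, where $\Lambda_j\subset c_{00}$ is pointwise bounded and the supports of its elements form a small family. Then the completion of $c_{00}$ under $\max(\|\cdot\|_\infty,\sup_j\rho_j)$ contains $c_0$.
\end{lemma}

\begin{proof}
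Let $V_j$ be the completion under $\max(2^{-j}\|\cdot\|_\infty,\rho_j)$. Round the $k$th coordinate of each $\lambda\in\Lambda_j$ towards zero to a multiple of $2^{-k}$. This changes $\lambda(a)$ by at most $\|a\|_\infty$. The rounded functionals together with the $e_k^*$ have a countable compact pointwise closure $K_j$, and $V_j$ embeds into $C(K_j)$. Hence $V_j$ is $c_0$-saturated \cite{PS}. By a gliding hump argument so is $c_0\oplus(\sum_jV_j)_{c_0}$, and our space embeds diagonally into it.
\end{proof}

\section{A criterion for the existence of a singular extension}\label{scrit}

In this section, and for the space $Z$ below, a \emph{subspace} is an infinite dimensional linear subspace, not necessarily closed. Let $V$ be an infinite dimensional normed space and let $\Omega:V\to X$ be homogeneous. The \emph{defect} of $\Omega$ is the least $K$ such that
\[
\Big\|\sum_i\Omega z_i\Big\|\le K\sum_i\|z_i\|\quad\text{for all finite families with }\sum_iz_i=0.
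\]
Write $\|\Omega\|_U=\sup\{\|\Omega z\|:z\in U,\ \|z\|\le1\}$. We call $\Omega$ \emph{$C$-trivial} on $U$ if $\|\Omega-L\|_U\le C$ for some linear, possibly unbounded, $L:U\to X$. It is \emph{trivial} on $U$ if this holds for some $C$.

We recall the twisted sum construction (cf.\ \cite{KP}). If $\Omega$ has defect at most $1$, let $Y_\Omega$ be the completion of $X\times V$ under
\[
\|(x,z)\|=\inf\Big\{\Big\|x-\sum_i\Omega z_i\Big\|+\sum_i\|z_i\|:\ \sum_iz_i=z\Big\}.
\]
Then $\|(x,0)\|=\|x\|$, $\|(\Omega z,z)\|=\|z\|\le\|(x,z)\|$ and $\|x-\Omega z\|\le2\|(x,z)\|$. So $Y_\Omega$ contains $X$ isometrically, and $Y_\Omega/X$ is the completion of $V$.

If $\Omega$ is trivial on no subspace, then $Y_\Omega$ is a singular extension. Indeed, suppose that the quotient map is bounded below on a subspace. By perturbing a basic sequence we may take this subspace inside $X\times V$. It is then the graph of a linear map $L$, and $\|Lz-\Omega z\|\le2\|(Lz,z)\|\le C\|z\|$ for some $C$.

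\begin{lemma}\label{iterate}
Let $K\ge1$. Suppose that for every subspace $V'\subset V$ and every $\Omega:V'\to X$ of defect at most $1$ there are a subspace $U\subset V'$ and $\Omega':U\to X$ of defect at most $1/2$ with $\|\Omega-\Omega'\|_U\le K$. Then every $\Omega:V\to X$ of defect at most $1$ is $(20+6K)$-trivial on some subspace.
\end{lemma}

\begin{proof}
Starting from $\Omega_0=\Omega$ we get subspaces $V=V_0\supset V_1\supset\cdots$ and maps $\Omega_n:V_n\to X$ of defect at most $2^{-n}$ with $\|\Omega_n-\Omega_{n+1}\|_{V_{n+1}}\le2^{-n}K$. Choose a basic sequence $v_n\in V_n$ with constant at most $2$, and put $Lv_n=\Omega_nv_n$. For a finite sum $z=\sum a_nv_n$ let $t_n=\sum_{i\ge n}a_iv_i$. Since $\|t_n\|\le3\|z\|$ and $\|a_nv_n\|\le4\|z\|$,
\[
\|\Omega_nt_n-a_nLv_n-\Omega_{n+1}t_{n+1}\|\le2^{-n}(10+3K)\|z\|.
\]
Summing over $n\ge0$ gives the result.
\end{proof}

Uniform boundedness principles for twisted sums are studied in \cite{CC}. We need one that treats all subspaces at once.

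\begin{proposition}\label{criterion}
Suppose that for every $C$ there is a map $V\to X$ of defect at most $1$ which is $C$-trivial on no subspace of $V$. Then $X$ is contained isometrically in a singular extension with separable quotient.
\end{proposition}

\begin{proof}
Suppose not. By the construction above, every map of finite defect on a subspace of $V$ is then trivial on a further subspace.

The hypothesis of Lemma~\ref{iterate} fails for every subspace of $V$ and every $K$. So we can choose inductively subspaces $V_1\supset V_2\supset\cdots$ and maps $\Omega_n:V_n\to X$ of defect at most $1$ such that
\begin{equation}\label{rigid}
\|\Omega_n-\Omega'\|_U>10^n\Big(n+\sum_{i<n}\|\Omega_i\|_{V_i}\Big)
\end{equation}
for every subspace $U\subset V_n$ and every $\Omega':U\to X$ of defect at most $1/2$. At each step we make $\|\Omega_n\|_{V_n}$ finite by shrinking $V_n$ and subtracting a linear map, which preserves \eqref{rigid}.

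Choose a basic sequence $v_n\in V_n$ with constant at most $2$. On its span let $R_n$ be the projection onto $\spn\{v_i:i\ge n\}$, and put $\Omega=\sum_n10^{-n}\Omega_nR_n$. This sum is pointwise finite and has defect at most $1/3$. Hence $\|\Omega-L\|_U\le n$ for some subspace $U$, some linear $L$ and some $n$. We may assume that $U\subset\spn\{v_i:i\ge n\}$. The map $\Omega'=10^n(L-\sum_{i>n}10^{-i}\Omega_iR_i)$ has defect at most $1/3$ and violates \eqref{rigid}.
\end{proof}

\section{Tracking trees}\label{strees}

A \emph{full tree} is a tree $(T,\prec)$ with a root $\emptyset$ and no infinite chain, in which every nonterminal node has countably infinitely many immediate successors. From now on ``successor'' means immediate successor, and $u^-$ is the parent of $u$. A \emph{subtree} is a downward closed subset. For a finitely supported $\psi:T\setminus\{\emptyset\}\to\mathbb R$ and $s\in T$ put
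\[
\sm_s(\psi)=\sum_{\emptyset\prec u\preceq s}\psi(u),\qquad
\off_s(\psi)=\sum_{u^-\prec s,\ u\not\preceq s}|\psi(u)|,
\]
and let $\pa(\psi)=\{u^-:\psi(u)\ne0\}$. We call $\psi$ \emph{sparse} if $|\psi|\le1$, every node has at most one successor in $\supp\psi$, and $\off_s(\psi)\le1$ for all $s$.

\begin{definition}\label{track}
An $M$-tracking tree in $X$ is a bounded family $(x_s)_{s\in T}$ in $X$, indexed by a full tree, together with sparse functions $\psi_{x^*}$, $x^*\in B_{X^*}$, such that:
\begin{enumerate}
\item $\|x_s\|\ge M$ for every terminal $s$;
\item $|x^*(x_s)-\sm_s(\psi_{x^*})|\le1$ for all $s\in T$ and $x^*\in B_{X^*}$;
\item the sets $\pa(\psi_{x^*})$ form a small family.
\end{enumerate}
\end{definition}

A tracking tree in a closed subspace of $X$ is also one in $X$. The next three sections prove the following.

\begin{theorem}\label{general}
Suppose that $X$ contains an $M$-tracking tree for every $M$, and that every sequence in $B_{X^*}$ has a weak$^*$ convergent convex block subsequence. Then $X$ is contained isometrically in a singular extension with separable quotient.
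\end{theorem}

The second hypothesis clearly holds when $X$ is separable. By a theorem of Bourgain \cite{B} (see also \cite{AR}), it holds for every Banach space that does not contain $\ell_1$.

\section{The definition of the space $Z$}\label{sZ}

Let $X$ be as in Theorem~\ref{general}. For each integer $M\ge2$ fix an $M$-tracking tree, indexed by $T_M$. We take the $T_M$ disjoint. Fix integers $K_M\ge1+\sup_{s\in T_M}\|x_s\|$, so that $K_M>M$.

\subsection{The coding and the families}
Let $\sigma:\bigcup_MT_M\to\N$ be injective and increasing along chains, with $\sigma\ge K_M$ on $T_M$. Let $\mc F_M$ be a regular family containing the sets $\sigma(\pa(\psi_{x^*}))$ of the $M$th tree. Put $m_1=16$ and $m_{q+1}=m_q^3$. Then
\[
\sum_qm_q^{-1}\le\tfrac18,\qquad\sum_{q>p}m_q^{-1}\le m_p^{-2}.
\]
By Lemma~\ref{small} and Corollary~\ref{ptak} there are regular families $\mc G_0\subset\mc G_1\subset\cdots$ and $\mc H$ as follows.
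\begin{enumerate}
\item $\mc G_0$ contains the singletons and, for every $M$, each subset of $\sigma(T_M)$ which is a union of $K_M$ members of $\mc F_M$.
\item For $p\ge1$, every infinite set carries a probability $c$ with $\supp c\in\mc G_p$ and $c(A)\le m_p^{-2}$ for all $A\in\mc G_{p-1}$.
\item $\mc H$ contains every set $\bigcup_{q\in A}B_q$, where $B_q\in\mc G_q$, $B_q\subset[q,\infty)$, and $A$ is a singleton or the image under $\sigma$ of a chain.
\end{enumerate}

Let $\Psi_M$ be the set of sparse functions $\psi$ on $T_M$ with $\sigma(\pa(\psi))\in\mc F_M$ and $\sup_s|\sm_s(\psi)|\le K_M$. It contains the functions $\psi_{x^*}$ of the $M$th tree. Put
\[
D_M=\{d\in\conv\Psi_M:\ \sup_s|\sm_s(d)|\le1\}.
\]
Both sets are symmetric and closed under restriction to subtrees, and $K_M^{-1}\Psi_M\subset D_M$. Every $d\in D_M$ satisfies
\begin{equation}\label{dbound}
\off_s(d)\le1\quad\text{and}\quad\sum_{u^-=s}|d(u)|\le1\qquad(s\in T_M).
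\end{equation}

\subsection{The labels}
We attach a functional $h_s\in B_{X^*}$ to every node $s$, and a label $f_u\in c_{00}$ with rational coordinates to every node $u$ other than a root. If $s$ is terminal, choose $h_s$ with $h_s(x_s)=\|x_s\|$. Then proceed by recursion on the rank. Enumerate the successors $u$ of $s$, and let $h_s$ be the weak$^*$ limit of a convex block subsequence of $(h_u)$. Label the successors so that each rational $f\in c_{00}$ is the label of all nodes in infinitely many of the blocks. This gives the following property.

\begin{enumerate}
\item[(L)] If $s$ is nonterminal, $f\in c_{00}$ is rational, and $w\in X$ satisfies $h_s(w)<1$, then $s$ has infinitely many successors $u$ with $f_u=f$ and $h_u(w)<1$.
\end{enumerate}

\subsection{The norming set}
For an interval $E\subset\N$, $Ef$ denotes the restriction of $f$ to $E$.

\begin{definition}
Let $W\subset c_{00}$.
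\begin{enumerate}
\item An $n$-average of $W$ is a finite sum $\alpha=\sum_lc_lg_l$, where $g_l\in W$ is supported in $I_l$ for some finite intervals $I_1<I_2<\cdots$, $c_l\ge0$, $\sum_lc_l\le1$, and
\[
\sum_{\max I_l\in A}c_l\le2^{-n}\qquad(A\in\mc H).
\]
\item A weighted functional of index $q$ is a finite sum $f=m_q^{-1}\sum_i\alpha_i$, where $\alpha_i$ is a $(\min J_i)$-average supported in $J_i$, for some finite intervals $J_1<J_2<\cdots$ with $q\le\min J_1$ and $\{\min J_i\}_i\in\mc G_q$.
\item A node $s$ is valid if, whenever $\emptyset\prec u\preceq s$, the label $f_u$ is a weighted functional of index $q(u):=\sigma(u^-)$.
\item A special functional is a sum $\sum_ud(u)f_u$, where $d\in D_M$ for some $M$ and $d$ is supported on valid nodes.
\end{enumerate}
\end{definition}

These operations are finitary and monotone in $W$. From now on $W$ is the smallest convex symmetric subset of $c_{00}$ which contains the $e_n^*$, is closed under restriction to intervals, and contains its weighted and special functionals. By induction and \eqref{dbound}, $\|g\|_\infty\le1$ for all $g\in W$. Let $Z$ be $c_{00}$ with the norm $\|z\|=\sup_{g\in W}g(z)$. Its basis is normalized and bimonotone. By minimality, the norm is the supremum over the $\pm e_n^*$, the weighted functionals, and the restrictions of special functionals to intervals.

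The $n$-averages, and the weighted functionals of index $q$, are closed under restriction to intervals. Every weighted functional is a limit of rational weighted functionals of the same index. Indeed, the $c_l$ can be decreased to rationals, and the elements of $W$ supported in a given finite interval form a convex set with nonempty interior.

We shall use the seminorms
\begin{align*}
\av_n(z)&=\sup\{\alpha(z):\alpha\text{ is an $n$-average}\},\\
|z|_q&=m_q\sup\{f(z):f\text{ is weighted of index }q\}.
\end{align*}
Note that $\av_{n+1}(z)\le\av_n(z)\le\|z\|$ and $|z|_q\le m_q\|z\|$.

\section{Rapidly increasing sequences in $Z$}\label{sris}

A normalized block sequence $(y_k)_{k\ge1}$ always comes with an integer $0\le r_0<\min\supp y_1$. We write
\[
r_k=\max\supp y_k,\qquad n_k=r_{k-1}+1.
\]
For $z=\sum a_ky_k$ we put $z_{>k}=\sum_{j>k}a_jy_j$.

\subsection{Vectors normed by averages}
Fix a representation $f=m_q^{-1}\sum_i\alpha_i$ of each weighted functional of index $q$, and define $\lambda_f\in c_{00}$ by
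\[
\lambda_f(k)=m_q^{-1}\sum_{n_k\le\min J_i\le r_k}\alpha_i(y_k).
\]
The set $\{r_k:\lambda_f(k)\ne0\}$ belongs to $\mc G_q$ and lies in $[q,\infty)$. Also $|\lambda_f(k)|\le1$, and
\begin{equation}\label{lam}
m_q|\lambda_f(k)|\le|y_k|_{n_k}\quad\text{if }q\le n_k.
\end{equation}
At most one $J_i$ with $\min J_i\le r_0$ meets $\supp z$. For each $k$, at most one $J_i$ which starts in $[n_k,r_k]$ goes beyond $r_k$. Therefore
\begin{equation}\label{local}
m_q\Big|f(z)-\sum_ka_k\lambda_f(k)\Big|\le\|z\|+\sum_k\av_{n_k}(z_{>k}).
\end{equation}

\begin{lemma}\label{nolocal}
There is no normalized block sequence such that $\av_{n_k}(z)\le2^{-k}\|z\|$ for all $k$ and all $z\in\spn\{y_j:j>k\}$.
\end{lemma}

\begin{proof}
Suppose that $(y_k)$ is such a sequence. For $a\in c_{00}$ put
\[
\rho_q(a)=\sup_f|\lambda_f(a)|,\qquad
\rho'_M(a)=\sup_{d,E}\Big|\sum_ud(u)\lambda_{Ef_u}(a)\Big|.
\]
Here $f$ is weighted of index $q$, $E$ is an interval, $d\in D_M$ is supported on valid nodes, and $Ef_u$ is regarded as having index $q(u)$. Let $\rho$ be the supremum of these seminorms and $\|\cdot\|_\infty$. For $z=\sum a_ky_k$ the right side of \eqref{local} is at most $2\|z\|$. Together with \eqref{dbound} this gives $|\,\|z\|-\rho(a)|\le\|z\|/4$.

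We check the hypotheses of Lemma~\ref{c0}. We have $\rho_q(e_k)=\rho_M'(e_k)=0$ for $q,M>r_k$, and $\rho_q$ has the required form. Replacing $D_M$ by $\Psi_M$ changes $\rho'_M$ by a factor of at most $K_M$. For $\psi\in\Psi_M$, the set of those $r_k$ for which $\sum_u\psi(u)\lambda_{Ef_u}(k)\ne0$ is contained in a set $\bigcup_{q\in A}B_q$ with $A\in\mc F_M$, $B_q\in\mc G_q$ and $B_q\subset[q,\infty)$. These sets form a small family by Lemma~\ref{small}.

So the completion of $\spn\{y_k\}$ contains $c_0$. Hence $(y_k)$ has a normalized block sequence $(w_l)$ all of whose finite subsums have norm at most some $C$. Fix $k$ with $2^{-k}C<1/2$ and discard the $w_l$ outside $\spn\{y_j:j>k\}$. Choose $g_l\in W$, supported in the range of $w_l$, with $g_l(w_l)\ge1/2$. By Corollary~\ref{ptak} some convex combination $\sum_{l\in F}c_lg_l$ is an $n_k$-average. Its value at $\sum_{l\in F}w_l$ is at least $1/2$, a contradiction.
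\end{proof}

\begin{corollary}\label{stage1}
There are a subspace $Z_1$ of $Z$ and $\e_1>0$ such that every subspace of $Z_1$ contains, for every $n$, a unit vector $y$ with $\av_n(y)\ge\e_1$.
\end{corollary}

\begin{proof}
Otherwise there are subspaces $V_1\supset V_2\supset\cdots$ and integers $\nu_k$ such that $\av_{\nu_k}\le2^{-k}\|\cdot\|$ on $V_k$. A normalized block sequence with $y_k\in V_k$ and $n_k\ge\nu_k$ contradicts Lemma~\ref{nolocal}.
\end{proof}

\subsection{The basic inequality}

\begin{lemma}\label{basic}
Let $(y_k)$ be a normalized block sequence and let $z=\sum_{k\in F}a_ky_k$, where $\{r_k:k\in F\}\in\mc H$. Then for every $q$
\[
|z|_q\le2^{1-q}\|z\|+\sup_{A\in\mc G_q}\ \sum_{k\in F,\ r_k\in A}|a_k|\,(2+|y_k|_q).
\]
\end{lemma}

\begin{proof}
Only indices $k\in F$ are considered. Let $m_q^{-1}\sum_i\alpha_i$ be weighted of index $q$, and discard the $J_i$ that miss every $\supp y_k$. If $J_i$ meets exactly one of these supports, call its index $k(i)$. The terms of this kind with $k(i)=k$ contribute at most $|a_k||y_k|_q$ to $\sum_i\alpha_i(z)$.

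Suppose that $J_i$ meets at least two supports. Write $\alpha_i=\sum_lc_lg_l$ with $g_l$ supported in $I_l\cap J_i$. An interval $I_l$ that meets two supports contains some $r_k$. The maxima of these intervals therefore form a member of $\mc H$, and their coefficients sum to at most $2^{-\min J_i}$. Every other $g_l$ acts on at most one $y_k$. Hence
\[
|\alpha_i(z)|\le2^{-\min J_i}\|z\|+|a_{k(i)}|
\]
for some $k(i)$ such that $J_i$ meets $\supp y_{k(i)}$. A given $k$ arises from at most two intervals of this second kind.

Finally, $k(i)$ is nondecreasing and $r_{k(i)}\ge\min J_i$, so $\{r_{k(i)}\}_i\in\mc G_q$. Since $\sum_i2^{-\min J_i}\le2^{1-q}$, the result follows.
\end{proof}

Let $(y_k)$ be a normalized block sequence with $r_0\ge p$. A \emph{$p$-combination} of it is a convex combination $z=\sum_{k\in F}c_ky_k$ such that
\[
\{r_k:k\in F\}\in\mc G_p,\qquad\sum_{r_k\in A}c_k\le m_p^{-2}\quad(A\in\mc G_{p-1}).
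\]
Such combinations exist, and Lemma~\ref{basic} applies to them. Moreover,
\begin{equation}\label{lower}
\av_{n_k}(y_k)\ge\e\ \text{ for all }k\quad\Longrightarrow\quad|z|_p\ge\e/2.
\end{equation}
To see this, use the intervals $J_k=[n_k,r_k]$ for $k\in F\setminus\{\min F\}$. Their minima form a spread of $\{r_k:k\in F\setminus\{\max F\}\}$, so $|z|_p\ge\e(1-m_p^{-2})$.

\begin{lemma}\label{stage2}
Every subspace of $Z_1$ contains, for every $n$, a unit vector $y$ with $|y|_n\le2^{2-n}$.
\end{lemma}

\begin{proof}
Let $p>n$. In the given subspace choose a normalized block sequence with $r_0=p$ and $\av_{n_k}(y_k)\ge\e_1$, and let $z$ be a $p$-combination of it. By \eqref{lower}, $\|z\|\ge\e_1/(2m_p)$. By Lemma~\ref{basic}, $|z|_n\le2^{1-n}\|z\|+(2+m_n)m_p^{-2}$. Take $p$ large and normalize.
\end{proof}

\begin{proposition}\label{stage3}
There are a subspace $Z_0$ of $Z$ and $0<\e\le1$ such that every subspace of $Z_0$ contains, for every $n$, a unit vector $y$ with $\av_n(y)\ge\e$ and $|y|_q\le3$ for all $q\le n$.
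\end{proposition}

\begin{proof}
Otherwise there are subspaces $Z_1\supset V_1\supset V_2\supset\cdots$ and increasing integers $\nu_k\ge k+2$ such that, for $y\in V_k$,
\begin{equation}\label{imp}
|y|_q\le3\|y\|\ \text{ for all }q\le\nu_k\quad\Longrightarrow\quad\av_{\nu_k}(y)\le2^{-k}\|y\|.
\end{equation}
By Lemma~\ref{stage2} there is a normalized block sequence with $y_k\in V_k$, $n_k\ge\nu_k$ and $|y_k|_{n_k}\le2^{-k}$.

Fix $N$. We show by downward induction on $k$ that every $z\in\spn\{y_k,\dots,y_N\}$ satisfies $|z|_q\le3\|z\|$ for $q\le\nu_k$. For $j\ge k$, the inductive hypothesis and \eqref{imp} give $\av_{n_j}(z_{>j})\le2^{-j}\|z\|$. Applying \eqref{lam} and \eqref{local} to $(y_j)_{j\ge k}$, we get
\[
|z|_q\le\sum_{j\ge k}2^{-j}\|z\|+\|z\|+\sum_{j\ge k}2^{-j}\|z\|\le3\|z\|.
\]
Since $N$ was arbitrary, \eqref{imp} now shows that $(y_k)$ contradicts Lemma~\ref{nolocal}.
\end{proof}

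We fix $Z_0$ and $\e$. A \emph{rapidly increasing sequence} (RIS) is a normalized block sequence such that $\av_{n_k}(y_k)\ge\e$ and $|y_k|_q\le3$ for all $k$ and all $q\le n_k$. Every subspace of $Z_0$ contains a RIS with any prescribed $r_0$.

\section{The singular extension}\label{sext}

\subsection{Dependent sequences}

\begin{definition}\label{dep}
Let $s\in T_M$ be valid, let $\emptyset=u_0\prec\dots\prec u_t=s$ be the path to $s$, and put $p_j=\sigma(u_{j-1})$. A sequence $(z_j)_{j=1}^t$ is dependent along $s$ if:
\begin{enumerate}
\item $p_1<\supp z_1<p_2<\dots<p_t<\supp z_t$;
\item $z_j$ is $b_j$ times a $p_j$-combination of a RIS with $r_0=p_j$, where $0<b_j\le4m_{p_j}/\e$;
\item $f_{u_j}(z_j)=1$, and $|f(z_j)|\le2$ for every weighted $f$ of index $p_j$.
\end{enumerate}
\end{definition}

Put $\gamma_M=\e^{-1}\sum_{q\ge K_M}m_q^{-1}$. Since $K_M>M$, we have $K_M\gamma_M\to0$.

\begin{proposition}\label{estimate}
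Suppose that $53K_M\gamma_M\le1$. Let $(z_j)$ be dependent along $s\in T_M$ and let $z=\sum_jz_j$. Then $\|z\|\le12$, and every $\psi\in\Psi_M$ supported on valid nodes satisfies
\[
\Big|\sum_u\psi(u)f_u(z)-\sm_s(\psi)\Big|\le3.
\]
\end{proposition}

\begin{proof}
Write $\gamma=\gamma_M$. We have $\sum_jb_jm_{p_j}^{-2}\le4\gamma$. We begin with two estimates for a weighted functional $f$ of index $q$.

Let $z^{(q)}=\sum_{p_j>q}z_j$, which is a tail of $z$. The RIS terms $y$ occurring in it satisfy $|y|_q\le3$, and the maxima of their supports form a member of $\mc H$. Since $\mc G_q\subset\mc G_{p_j-1}$ when $p_j>q$, Lemma~\ref{basic} gives
\begin{equation}\label{low}
|f(z^{(q)})|\le(\|z\|+20\gamma)/m_q.
\end{equation}
Next let $q>p_j$ and write $z_j=b_j\sum_kc_ky_k$. Let $k(q)$ be the index $k$ with $r_{k-1}<q\le r_k$. Then $f(y_k)=0$ for $k<k(q)$, and $|y_k|_q\le3$ for $k>k(q)$. By Lemma~\ref{basic},
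\begin{equation}\label{high}
|f(z_j)-b_jc_{k(q)}f(y_{k(q)})|\le6b_j/m_q.
\end{equation}

Now let $g=E\sum_ud(u)f_u$, where $E$ is an interval and $d\in D_{M'}$ is supported on valid nodes. Here $M'$ is arbitrary. Put $K=K_{M'}$. We claim that for each $j$
\begin{equation}\label{highsum}
\Big|\sum_{q(u)>p_j}d(u)Ef_u(z_j)\Big|\le10\,b_jm_{p_j}^{-2}.
\end{equation}
By \eqref{high} and \eqref{dbound}, the left side is at most $6b_jm_{p_j}^{-2}+b_j\sum_kc_k|g_k(y_k)|$, where
\[
g_k=E\sum_{r_{k-1}<q(u)\le r_k}d(u)f_u.
\]
For each $r$, the nodes with $q(u)\le r$ form a subtree together with the root. So $g_k$ is a difference of two elements of $W$, and $|g_k(y_k)|\le2$.

Write $d$ as the expectation of a finitely valued random $\psi\in\Psi_{M'}$ supported on valid nodes. Let $\pi_k$ be the probability that $\sigma(\pa(\psi))$ meets $(r_{k-1},r_k]$. The preceding argument applied to $\psi/K$ gives $|g_k(y_k)|\le2K\pi_k$. Thus
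\[
|g_k(y_k)|\le2\min(1,K\pi_k)\le4\big(1-(1-\pi_k)^K\big).
\]
The number $1-(1-\pi_k)^K$ is the probability that the union $U$ of $K$ independent copies of $\sigma(\pa(\psi))$ meets $(r_{k-1},r_k]$. We always have $U\in\mc G_0$, so the set of $r_k$ for which this happens belongs to $\mc G_0$. Taking expectations gives $\sum_kc_k|g_k(y_k)|\le4m_{p_j}^{-2}$, which proves \eqref{highsum}.

By \eqref{low} and \eqref{highsum},
\begin{equation}\label{main}
\Big|g(z)-\sum_j\sum_{u^-=u_{j-1}}d(u)f_u(Ez_j)\Big|\le40\gamma+(\|z\|+20\gamma)\sum_{q\ge K}m_q^{-1}.
\end{equation}
The double sum is absent unless $M'=M$. In that case its terms with $u\ne u_j$ contribute at most $2\off_s(d)\le2$. The terms with $u=u_j$ and $\supp z_j\subset E$ add up to a difference of two numbers $\sm_{u_i}(d)$, so they contribute at most $2$. At most two other terms are nonzero, and each has modulus at most $2$. Since $\gamma\le1/40$, we obtain $|g(z)|\le10+\|z\|/8$.

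The same bound holds for a weighted $f$ of index $q$. Indeed, at most one $z_j$ with $p_j\le q$ meets its support. We have $|f(z_j)|\le2$ if $q=p_j$, and $|f(z_j)|\le7b_jm_{p_j}^{-2}\le1$ by \eqref{high} if $q>p_j$. The rest of $z$ is covered by \eqref{low}. Also $\|z\|_\infty\le4\gamma$. Hence $\|z\|\le10+\|z\|/8$, and $\|z\|\le12$.

Finally apply \eqref{main} with $d=\psi/K_M$ and $E=\N$, and multiply by $K_M$. The error is at most $53K_M\gamma\le1$, and the double sum is within $2\off_s(\psi)\le2$ of $\sm_s(\psi)$.
\end{proof}

\subsection{The maps $\Omega_M$}
Fix $M$. For $z\in Z$ and $x^*\in B_{X^*}$ put
\[
\Phi_z(x^*)=\sum_{u\in T_M\setminus\{\emptyset\}\text{ valid}}\psi_{x^*}(u)f_u(z).
\]
This is linear in $z$.

\begin{lemma}\label{omega}
There is a map $\Omega_M:Z\to X$ of defect at most $2$ such that
\[
|\Phi_z(x^*)-x^*(\Omega_Mz)|\le2\|z\|\qquad(z\in Z,\ x^*\in B_{X^*}).
\]
\end{lemma}

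\begin{proof}
Fix $z\ne0$ and let $r=\max\supp z$. The space $G=\spn\{x_s:s\in T_M,\ \sigma(s)\le r\}$ is finite dimensional. Let $x_1^*,\dots,x_n^*\in B_{X^*}$, and suppose that $\sum_i|\mu_i|\le1$ and that $\sum_i\mu_ix_i^*$ vanishes on $G$. Let $d$ be the restriction of $\sum_i\mu_i\psi_{x_i^*}$ to the valid nodes $u$ with $q(u)\le r$. For such a node, Definition~\ref{track}(2) gives $|\sm_{u^-}(d)|\le1$, so $|\sm_u(d)|\le2$. Hence $d/2\in D_M$. The other valid nodes have $f_u(z)=0$, and therefore
\[
\Big|\sum_i\mu_i\Phi_z(x_i^*)\Big|=\Big|\sum_ud(u)f_u(z)\Big|\le2\|z\|.
\]
By the Hahn--Banach theorem in $\ell_\infty^n$, some $x\in G$ satisfies $|\Phi_z(x_i^*)-x_i^*(x)|\le2\|z\|$ for all $i$. By compactness one $x\in G$ works for all of $B_{X^*}$. We choose it homogeneously in $z$ and call it $\Omega_Mz$. The bound on the defect follows from the linearity of $z\mapsto\Phi_z$.
\end{proof}

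\begin{proof}[Proof of Theorem~\ref{general}]
Let $53K_M\gamma_M\le1$. Suppose that $\|\Omega_M-L\|_V\le C$, where $V$ is a subspace of $Z_0$ and $L$ is linear. We show that $M<29+12C$. Proposition~\ref{criterion}, applied to the maps $\Omega_M/2$ on $Z_0$, then completes the proof.

We construct a dependent sequence in $V$. Suppose that we have reached a valid nonterminal node $u_{j-1}$ with
\[
h_{u_{j-1}}\big(L(z_1+\dots+z_{j-1})\big)<1\quad\text{and}\quad p:=\sigma(u_{j-1})>\supp z_{j-1}.
\]
These conditions hold trivially at the root. In $V\cap\ker(h_{u_{j-1}}\circ L)$ take a $p$-combination $y$ of a RIS with $r_0=p$. By \eqref{lower} there is a rational weighted functional $f$ of index $p$ with
\[
f(y)\ge|y|_p/(2m_p)\ge\e/(4m_p).
\]
Put $z_j=y/f(y)$. By (L) there is a successor $u_j$ of $u_{j-1}$ with $f_{u_j}=f$, $h_{u_j}(L(z_1+\dots+z_j))<1$ and $\sigma(u_j)>\supp z_j$. This node is valid.

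The construction stops at a terminal node $s$. The sequence $(z_j)$ is dependent along $s$, and $z=\sum_jz_j$ satisfies $h_s(Lz)<1$. Definition~\ref{track}, Proposition~\ref{estimate} and Lemma~\ref{omega} give
\[
M\le h_s(x_s)\le\sm_s(\psi_{h_s})+1\le\Phi_z(h_s)+4\le h_s(\Omega_Mz)+28<29+12C.\qedhere
\]
\end{proof}

\section{The case of spaces which are not Asplund}\label{sasp}

We use the following theorem of Argyros, Dodos and Kanellopoulos \cite{ADK1,ADK2} (see also \cite{D}). A separable space with nonseparable dual and no copy of $\ell_1$ contains a bounded family $(v_t)_{t\in2^{<\N}}$ which is weakly null along every infinite antichain, and which converges weak$^*$ along every branch to a nonzero element of the bidual.

In this section and the next, $\kappa:\N^{<\N}\to\N$ is an injection which increases along chains.

\begin{proposition}\label{asplund}
If $X$ is not Asplund and does not contain $\ell_1$, then $X$ contains an $M$-tracking tree for every $M$.
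\end{proposition}

\begin{proof}
Take $(v_t)$ in $B_X$ as above. The closed sets
\[
\big\{\beta\in2^\N:\dist(0,\conv\{v_{\beta|n}:n\ge m\})\ge1/m\big\},\qquad m\in\N,
\]
cover $2^\N$. By Baire's theorem there are $t_0$ and $\delta>0$ such that every convex combination along a chain above $t_0$ has norm at least $\delta$. Embed $\N^{<\N}$ above $t_0$, preserving chains and antichains. This gives a family $(w_u)_{u\in\N^{<\N}}$ with the same two properties.

Let $\eta=\delta/(4M)$. Call $u\ne\emptyset$ \emph{large} for $x^*\in B_{X^*}$ if $|x^*(w_u)|\ge\eta$. By weak$^*$ compactness, the antichains whose nodes are all large for one functional form a small family. Let $\mc F$ be a regular family containing their images under $\kappa$ and the singletons. Apply Lemma~\ref{causal} to $\mc F$ and $\eta$, and put
\[
a_u=a(\{\kappa(v):\emptyset\prec v\prec u\}),\qquad
x_s=\frac1{4\eta}\sum_{\emptyset\prec u\preceq s}a_uw_u.
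\]
Then $a_u\le\eta$, and $a_u$ depends only on $u^-$. The root and the nodes with $a_u>0$ form a full tree $T$. The family $(x_s)_{s\in T}$ is bounded, and $\|x_s\|\ge M$ at terminal nodes. From now on all nodes lie in $T$.

Fix $x^*\in B_{X^*}$. Its large nodes contain no infinite chain and no infinite antichain, so there are finitely many. If a large node $u$ has large nodes strictly above it, let $u^+$ be the one with least $\kappa$. No large node lies strictly between $u$ and $u^+$. Put $\psi_{x^*}(v)=a_vx^*(w_v)/(4\eta)$ if $v$ is of the form $u^+$, and $\psi_{x^*}(v)=0$ otherwise. Each node has at most one successor in the support.

Let $s\in T$, and let $u_1\prec\dots\prec u_m$ be the large nodes on the path to $s$. Call $i<m$ \emph{bad} if $u_i^+\ne u_{i+1}$. In that case $\kappa(u_i)<\kappa(u_i^+)<\kappa(u_{i+1})$, and $u_i^+$ is incomparable with $u_{i+1}$. So the nodes $u_i^+$ with $i$ bad form an antichain, and $A=\{\kappa(u_i^+):i\text{ bad}\}\in\mc F$. Its spread $\{\kappa(u_{i+1}):i\text{ bad}\}$ is also in $\mc F$. The nodes that are not large, the node $u_1$, and the nodes $u_{i+1}$ with $i$ bad therefore each contribute at most $\eta$ to
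\[
4\eta\,|x^*(x_s)-\sm_s(\psi_{x^*})|.
\]
The remaining nodes contribute nothing. This proves Definition~\ref{track}(2).

A node contributing to $\off_s(\psi_{x^*})$ is some $u_i^+$, with $i$ bad or $i=m$. For each such bad $i$, let $s_i\preceq s$ be the node with the same parent as $u_i^+$. Then $a_{s_i}=a_{u_i^+}$ and $u_i\prec s_i\preceq u_{i+1}$. Hence $\kappa(s_i)>\kappa(u_{i'}^+)$ for all bad $i'<i$. After its first element is removed, $\{\kappa(s_i)\}_i$ is thus a spread of a subset of $A$. It follows that $4\eta\off_s(\psi_{x^*})\le3\eta$, and $\psi_{x^*}$ is sparse.

Finally, suppose that $P$ is infinite and that $\pa(\psi_{x_n^*})$ contains its first $n$ elements. For each of these elements $p$, let $u_n(p)\preceq p$ be the last node that is large for $x_n^*$. Then $p$ is the parent of $u_n(p)^+$, so $p\mapsto u_n(p)$ is injective. Pass to a subsequence along which each $u_n(p)$ is eventually constant. A weak$^*$ cluster point of that subsequence has infinitely many large nodes, which is impossible. This proves Definition~\ref{track}(3).
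\end{proof}

\section{The case $\ell(X)=0$}\label{sspr}

\begin{proposition}\label{spreading}
If $X$ is Asplund, does not contain $c_0$, and satisfies $\ell(X)=0$, then $X$ contains an $M$-tracking tree for every $M$.
\end{proposition}

For each $j\in\N$ there are a normalized weakly null sequence $(v^j_n)_n$ and an integer $N$ such that every sum of $N$ of its terms has norm less than $2^{-j}N$. With $N_j=2N$ we have
\begin{equation}\label{count}
\#\{n:|x^*(v_n^j)|>2^{-j}\}\le N_j\qquad(x^*\in B_{X^*}).
\end{equation}
Passing to the closed span of these vectors, we assume that $X^*$ is separable.

Let $R=3M$. A \emph{skeleton} is a full tree $S$ with a bounded family $(y_s)_{s\in S}$ such that $y_\emptyset=0$, $\|y_s\|\ge R$ at terminal nodes, and
\[
y_t-y_{t^-}=v^{j(t^-)}_{n(t)}\qquad(t\ne\emptyset).
\]
Here the integers $n(t)$ are all distinct, and the integers $j(p)$ are distinct along each chain. Put $\eta_p=2^{-j(p)}$; these numbers sum to at most $1$ along each chain.

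A node $t\ne\emptyset$ is \emph{marked} for $x^*\in B_{X^*}$ if for every $p\prec t$ there is $s$ with $p\prec s\preceq t$ and $|x^*(y_s-y_p)|>\eta_p$. Taking $p=t^-$ and using \eqref{count}, we see that at most $N_j$ marked nodes $t$ have $j(t^-)=j$. Let $P(x^*)$ be the set of parents of marked nodes.

\begin{lemma}\label{skeleton}
There is a skeleton for which the sets $P(x^*)$ are finite and form a small family.
\end{lemma}

\begin{proof}
A \emph{pattern} consists of distinct integers $j_1,\dots,j_m$, in any order, and signs $\theta_1,\dots,\theta_m$.

\textit{Case 1.} For some pattern and some infinite $L\subset\N$ we have $\|\sum_i\theta_iv^{j_i}_{n_i}\|\ge R$ whenever $n_1<\dots<n_m$ belong to $L$.

Absorb the signs into the sequences. Take $S=\N^{\le m}$ and $j(p)=j_{|p|+1}$, and choose the $n(t)\in L$ distinct and increasing along chains. Then $\#P(x^*)\le\sum_iN_{j_i}$ for every $x^*$, and we are done.

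\textit{Case 2.} Case 1 fails. By Ramsey's theorem and diagonalization there is an infinite $L$ such that, for every pattern,
\begin{equation}\label{far}
\Big\|\sum_i\theta_iv^{j_i}_{n_i}\Big\|<R\quad\text{for all sufficiently large distinct }n_1,\dots,n_m\in L.
\end{equation}

Define the \emph{winning} pairs $(y,i)\in X\times\{0,1,\dots\}$ by transfinite induction. A pair is winning if $\|y\|\ge R$, or if there is $j>i$ such that $(y+v_n^j,j)$ is winning for infinitely many $n\in L$. The pair $(0,0)$ is winning. Otherwise we could choose $n_1,n_2,\dots$ successively so that $(\sum_{j\in A}v^j_{n_j},\max A)$ is not winning for any finite nonempty $A$. All these sums would have norm less than $R$, and $X$ would contain $c_0$ by the Bessaga--Pe\l czy\'nski theorem.

Starting from $(0,0)$, follow winning pairs of decreasing rank until the norm reaches $R$. This gives a skeleton $S\subset\N^{<\N}$ with $n(t)\in L$ and $\|y_s\|\le R+1$. Let $(x_i^*)$ be dense in $X^*$. There are infinitely many choices for each $n(t)$, so we can also require that $|x_i^*(y_t-y_{t^-})|\le2^{-\kappa(t)}$ for $i\le\kappa(t)$. Then
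\begin{equation}\label{cont}
\lim_n\ \sup_{s\succeq p^\frown n}|x^*(y_s-y_p)|=0
\end{equation}
for every nonterminal $p$. This holds first for $x^*=x_i^*$, and then by density for all $x^*\in X^*$.

Suppose that $P$ is infinite, and that each $p$ among its first $m$ elements has a successor $t_m(p)$ marked for some $g_m\in B_{X^*}$ depending only on $m$. It is enough to derive a contradiction. The map $p\mapsto j(p)$ is finite-to-one on $P$, and $S$ is well-founded. Shrinking $P$, we may therefore assume that this map is injective, and that the elements of $P$ lie at or above distinct successors of one node $p_0$. Let $\eta=\eta_{p_0}$.

Pass to a subsequence so that $g_m\to g$ weak$^*$ and, for each $p\in P$, either $t_m(p)$ is eventually constant or $n(t_m(p))\to\infty$. By \eqref{cont}, after removing finitely many elements of $P$, we have $|g(y_s-y_{p_0})|<\eta/2$ whenever $s\succ p_0$ is comparable with an element of $P$.

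Fix $p\in P$. For large $m$ we have $|g_m(y_s-y_{p_0})|<\eta/2$ for $p_0\prec s\preceq p$. Since $t_m(p)$ is marked, $|g_m(y_{t_m(p)}-y_{p_0})|>\eta$. So $t_m(p)$ is not eventually constant. Therefore
\[
n(t_m(p))\to\infty\quad\text{and}\quad\big|g_m\big(v^{j(p)}_{n(t_m(p))}\big)\big|>\eta/2\ \text{ for large }m.
\]
Applied to more than $2R/\eta$ elements of $P$, this contradicts \eqref{far}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{spreading}]
Take the skeleton of Lemma~\ref{skeleton}. For each nonterminal $p\in S$ let $k_p=4N_{j(p)}/\eta_p$. Replace the edges leaving $p$ by a copy of $\N^{\le k_p}$, called the \emph{stretch} of $p$. Its root is identified with $p$, and its leaves bijectively with the successors of $p$ in $S$. This produces a full tree $T\supset S$. For the new nodes $u$ of the stretch put $y_u=y_p$.

Fix $x^*\in B_{X^*}$. We define $\psi$ on one stretch after another, starting at the root, and write $\delta(s)=x^*(y_s)-\sm_s(\psi)$. In the stretch of $p$, every node lying strictly below a marked leaf selects one of its successors that lies at or below a marked leaf. Put $\psi=\delta(p)/k_p$ on the selected nodes, and $\psi=0$ on the other nodes of the stretch above $p$.

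The stretch of $p$ contributes at most $N_{j(p)}k_p$ nodes to $\pa(\psi)$, and none unless $p\in P(x^*)$. By Lemma~\ref{skeleton}, $\psi$ has finite support and the sets $\pa(\psi)$ form a small family.

The stretch has at most $N_{j(p)}$ marked leaves. So the path to a marked leaf has at most $N_{j(p)}$ unselected steps. Likewise, at most $N_{j(p)}$ selected nodes branch off any path through the stretch. For $u$ in the stretch we thus have $\sm_u(\psi)=\sm_p(\psi)+\theta\delta(p)$ with $0\le\theta\le1$, and $\theta\ge1-\eta_p/4$ if $u$ is a marked leaf.

We show by induction that
\[
|\delta(t)|\le1+2\sum_{p\in S,\ p\prec t}\eta_p\le3\qquad(t\in S).
\]
At the root $\delta=0$. If $t$ is marked and $p$ is its parent in $S$, then $|\delta(t)|\le1+3\eta_p/4$. If $t$ is not marked, there is $p\prec t$ in $S$ with $|x^*(y_s-y_p)|\le\eta_p$ for all $p\preceq s\preceq t$. The number $\sm_t(\psi)$ is a convex combination of $\sm_p(\psi)$ and these values $x^*(y_s)$. Hence $|\delta(t)|\le|\delta(p)|+2\eta_p$, which completes the induction.

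It follows that $|\delta(s)|\le3$ and $\off_s(\psi)\le3/4$ for all $s\in T$. So the vectors $x_s=y_s/3$ and the functions $\psi_{x^*}=\psi/3$ form an $M$-tracking tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{asplund} or Proposition~\ref{spreading}, $X$ contains $M$-tracking trees for all $M$. Since $X$ does not contain $\ell_1$, Theorem~\ref{general} applies. For the last assertion, an HI space contains neither $c_0$ nor $\ell_1$, and its singular extensions are HI by \cite[Lemma 7.1]{CFG}.
\end{proof}

\begin{remark}
Theorem~\ref{general} also gives a singular extension of every separable space which contains a space as in Theorem~\ref{A}. This covers every separable space containing some $\ell_p$ with $1<p<\infty$, for instance $L_1$.
\end{remark}

\section{The space $\ell_1$ has no singular extension}\label{sl1}

We use the following theorem of Kalton \cite{K1}. If a separable space $Y$ contains $\ell_1$ isometrically, $K$ is compact metric and $\e>0$, then every operator $T:\ell_1\to C(K)$ extends to $Y$ with norm at most $(1+\e)\|T\|$.

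\begin{lemma}\label{improve}
Let $V$ be a separable infinite dimensional normed space whose completion does not contain $\ell_1$, and let $\Omega:V\to\ell_1$ have defect at most $1$. Then there are a subspace $U\subset V$ of finite codimension and $\Omega':U\to\ell_1$ of defect at most $1/2$ with $\|\Omega-\Omega'\|_U\le5$.
\end{lemma}

\begin{proof}
Let $\Delta=\{-1,0,1\}^\N$, and regard $\ell_1$ isometrically as the space of linear functions in $C(\Delta)$. Kalton's theorem extends this inclusion to an operator $F:Y_\Omega\to C(\Delta)$ with $\|F\|\le2$. Let $Q$ be the quotient map of $Y_\Omega$ by $\ell_1$. Let $\Delta_m$ be the finite set of points supported in $[1,m]$, and let $R_m$ delete the first $m$ coordinates. Put
\[
H_m=\{y\in\ell_1\times V:Fy=0\text{ on }\Delta_m\}.
\]
For a probability $\pi$ on $\Delta_m$ with barycenter $0$, define
\[
F_\pi y(a)=\int Fy(h+R_ma)\,d\pi(h)\qquad(a\in\Delta).
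\]
Then $\|F_\pi\|\le2$, and $F_\pi x=R_mx$ for $x\in\ell_1$.

\begin{claim}
For some $m$ and $\pi$ we have $\dist(F_\pi y,\ell_1)\le\|Qy\|/3$ for all $y\in H_m$.
\end{claim}

Suppose not. We construct integers $0=m_0<m_1<\cdots$, vectors $y_k\in H_{m_{k-1}}$, and independent mean zero random points $\xi_k\in\Delta$ supported in $(m_{k-1},m_k]$. Let $\theta_1,\theta_2,\dots$ be uniform on $\{0,1\}$, independent of each other and of the $\xi_k$.

At step $k$ let $\pi$ be the law of $\sum_{i<k}\theta_i\xi_i$. Choose $y_k\in H_{m_{k-1}}$ with $\|Qy_k\|=1$ such that $G=F_\pi y_k$ has distance more than $1/3$ from $\ell_1$. Note that $G(0)=0$. There is a signed measure $\nu=\nu_+-\nu_-$ of norm at most $1$ which annihilates $\ell_1$ and has $\nu(G)>1/3$. Let $\check\nu_+$ be the image of $\nu_+$ under $a\mapsto-a$. Complete the two measures $(\nu_\pm+\check\nu_+)/2$ to probabilities by adding mass at $0$. Both have barycenter $0$, and one of them, say $\mu$, satisfies $|\mu(G)|>1/12$.

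Choose $m_k$ so large that $Fy_k$ varies by at most $1/50$ when the first $m_k$ coordinates are fixed. Let the law of $\xi_k$ be the projection of $\mu$ onto the coordinates in $(m_{k-1},m_k]$. Then $|\mathbb EG(\xi_k)|>1/12-1/50$.

For fixed $\theta\in\{0,1\}^\N$, the functional $\zeta_\theta(y)=\mathbb E\,Fy(\sum_i\theta_i\xi_i)$ has norm at most $2$ and vanishes on $\ell_1$. So the continuous functions $g_k(\theta)=\zeta_\theta(y_k)$ are bounded by $2$. If $\theta_k=0$, then $|g_k(\theta)|\le1/50$. The mean of $g_k$ on $\{\theta_k=1\}$ is within $1/50$ of $\mathbb EG(\xi_k)$. Hence
\[
\Big|\int g_k(\theta)(2\theta_k-1)\,d\theta\Big|\ge\frac12\Big(\frac1{12}-\frac3{50}\Big)>\frac1{100}.
\]
By Rosenthal's theorem $(Qy_k)$ has a weakly Cauchy subsequence. Along it $(g_k)$ converges pointwise, hence in $L_1$, so these integrals tend to $0$. This contradiction proves the claim.

Take $m$ and $\pi$ as in the claim and let $U=Q(H_m)$, which has finite codimension in $V$. Choose a linear $L:U\to\ell_1$ with $(Lz,z)\in H_m$. Choose a homogeneous $\Gamma:U\to\ell_1$ with $\|F_\pi(Lz,z)-\Gamma z\|\le\|z\|/2$. Then $\Gamma$ has defect at most $1/2$. The vector
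\[
(\Omega z,z)=(\Omega z-Lz,0)+(Lz,z)
\]
has norm $\|z\|$. Evaluating its image under $F$ on $\Delta_m$, and then applying $F_\pi$ to it, we obtain
\[
\|(I-R_m)(\Omega z-Lz)\|\le2\|z\|,\qquad\|R_m(\Omega z-Lz)+\Gamma z\|\le\tfrac52\|z\|.
\]
So $\Omega'=L-\Gamma$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\ell_1$ have infinite codimension in $Y$, with quotient map $Q:Y\to V$. We show that $Q$ is not strictly singular, and for this we may assume that $Y$ is separable. A copy of $\ell_1$ in $V$ would lift to $Y$, so we may also assume that $V$ contains none.

Let $\Omega:V\to\ell_1$ be the difference between a bounded homogeneous section of $Q$ and a linear section. It has finite defect. By Lemmas~\ref{improve} and~\ref{iterate} it is trivial on an infinite dimensional subspace of $V$. On that subspace $Q$ has a bounded linear right inverse.
\end{proof}

\section{Final discussion}

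There is a second, more elementary source of counterexamples to Johnson's question: no subspace $X$ of $c_0$ has a singular extension $Y$. Indeed, $Y$ may be taken separable, and Sobczyk's theorem extends the inclusion to an operator $T:Y\to c_0$. Since $(T,Q)$ is an embedding and $Q$ is strictly singular, $T$ is an isomorphism on a subspace of finite codimension. Hence $Y$ embeds into $c_0$. But strictly singular operators on subspaces of $c_0$ are compact, and $Q$ is not. Neither this argument nor Theorem~\ref{B} applies to reflexive spaces.

\begin{problem}
Does every infinite dimensional reflexive space have a singular extension?
\end{problem}

By Theorem~\ref{A}, what remains of Pe\l czy\'nski's problem is the following, which we have not been able to decide.

\begin{problem}
Let $X$ be an Asplund HI space with $\ell(X)>0$. Does $X$ have an HI extension?
\end{problem}

\end{document}
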